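\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cH}{\check H}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\SL}{SL}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{Expanders prevent acyclic compactifications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We disprove the mod $p$ Higson conjecture. If the fundamental group of a finite aspherical complex contains expanders, then no equivariant compactification of the universal cover which is small at infinity is acyclic, whatever the coefficients. This applies to the Higson compactification of the universal cover of a closed aspherical $4$-manifold. We also construct a finite aspherical $2$-complex for which equivariance can be dropped. Its universal cover is a counterexample to Weinberger's conjecture on the Higson corona.
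\end{abstract}

\maketitle

\section{Introduction}

Let $B$ be a finite aspherical complex, $\Gamma$ its fundamental group, and $X$ its universal cover with a lifted path metric. A classical way to prove the Novikov conjecture for $\Gamma$ is to add a boundary to $X$. A compactification $Z$ of $X$ is \emph{equivariant} if the action of $\Gamma$ extends to $Z$. It is \emph{small at infinity} if, for every continuous $f\colon Z\to\R$ and every $r>0$,
\[
\sup\{|f(x)-f(x')| : x'\in X,\ d(x,x')\le r\}\longrightarrow 0\quad\text{as } x\to\infty \text{ in } X.
\]
Carlsson and Pedersen proved the Novikov conjecture when $X$ has a compactification with these two properties which is also acyclic in a suitable sense (\cite{CP}, see also \cite{FW}). There is always a largest compactification which is small at infinity, the \emph{Higson compactification} $\overline X$, and it is equivariant. Its boundary $\nu X=\overline X\setminus X$ is the \emph{Higson corona}.

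Higson conjectured that $\overline X$ is acyclic (see \cite[Chapter 6]{Roe}). With integral or rational coefficients this is already false for Euclidean spaces (\cite{Keesling,DF}). Two modified conjectures survive these examples (see \cite{DF,DrICM,DFWetale}).
\begin{itemize}
\item \emph{The mod $p$ Higson conjecture:} $\overline X$ is $\Z/p$-acyclic. Dranishnikov, Ferry and Weinberger showed that the case $p=2$ implies the rational Novikov conjecture for $\Gamma$. They proved the conjecture for all primes $p$ when $\Gamma$ has finite asymptotic dimension (\cite{DFWetale}).
\item \emph{Weinberger's conjecture:} the coboundary $\delta\colon \cH^{q-1}(\nu X;\Q)\to H^q_c(X;\Q)$ is on to for all $q$.
\end{itemize}
Both offer a route to the Novikov conjecture for all such groups $\Gamma$ at once. We show that both are false, using the method of averaging over expanders by which Braga, Gartland, Lancien, Motakis, Perneck\'a and Schlumprecht recently obstructed Property (H) (\cite{BGLMPS}). Throughout, $R$ is a nonzero commutative ring.

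\begin{theorem}\label{Thm.equivariant}
Let $X$ be the universal cover of a finite connected complex whose fundamental group weakly contains expanders. Then no equivariant compactification of $X$ which is small at infinity is $R$-acyclic.
\end{theorem}

\begin{corollary}\label{Cor.Higson}
There is a closed aspherical $4$-manifold $M$ such that, for every prime $p$ and every $j\ge0$, the Higson compactification of $\widetilde M\times\R^j$ is not $\Z/p$-acyclic. In particular, the mod $p$ Higson conjecture is false for every $p$.
\end{corollary}

\begin{proof}
There is a closed aspherical $4$-manifold $M$ whose fundamental group contains a coarsely embedded sequence of expanders (\cite{Sapir}, \cite[Section 3]{Osajda}). Apply Theorem~\ref{Thm.equivariant} to the product of $M$ with the $j$-torus.
\end{proof}

Theorem~\ref{Thm.equivariant} says nothing about Weinberger's conjecture, since the cohomology it produces need not come from $H_c^*(X)$. For this we construct a group in which a whole plane of expanders runs parallel to a subgroup $\Z^2$.

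\begin{theorem}\label{Thm.Weinberger}
There is a finite aspherical $2$-complex whose universal cover $X$ has the following property. For every $R$ and every compactification $Z$ of $X$ which is small at infinity, equivariant or not, the coboundary
\[
\delta\colon\cH^1(Z\setminus X;R)\to H^2_c(X;R)
\]
is not onto, and hence $\cH^2(Z;R)\neq0$. In particular, Weinberger's conjecture fails for $X$.
\end{theorem}

The closest earlier work is Dranishnikov's \cite{DrLip}. He showed that the fundamental group of a closed aspherical manifold with proper Lipschitz cohomology cannot contain expanders, and he related this to the hypotheses of \cite{CP}. His obstruction concerns equivariant families of Lipschitz maps to Euclidean space, while Theorem~\ref{Thm.equivariant} allows torsion coefficients and Theorem~\ref{Thm.Weinberger} assumes no equivariance. We compare with other work in \S\ref{originality}. We do not decide Weinberger's conjecture for closed aspherical manifolds, and our examples are not claimed to violate the Novikov conjecture.

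Let us fix the terminology. A finite graph $(V,E)$ is a \emph{$(k,h)$-expander} if all degrees are at most $k$ and at least $h|V'|$ edges leave each $V'\subseteq V$ with $|V'|\le|V|/2$. Let $\Gamma$ be a finitely generated group with a left invariant word metric $d$. We say that $\Gamma$ \emph{weakly contains expanders} if there are $k,h,L>0$, a sequence of $(k,h)$-expanders $(V_n,E_n)$, and maps $\varphi_n\colon V_n\to\Gamma$ such that
\begin{equation}\label{Eq.weak}
d(\varphi_n(u),\varphi_n(v))\le L\ \text{ for }\{u,v\}\in E_n,\qquad
\beta_n:=\max_{g\in\Gamma}\frac{|\varphi_n^{-1}(g)|}{|V_n|}\longrightarrow0.
\end{equation}
Equi-coarse embeddings of expanders with $|V_n|\to\infty$ satisfy \eqref{Eq.weak}. The first groups with this property are due to Gromov \cite{Gromov}.

Complexes are assumed to be triangulable. A compactification of $X$ is a compact Hausdorff space containing $X$ as a dense open subset. Cohomology is \v Cech cohomology with coefficients in $R$, which we now drop from the notation. A compact space is \emph{$R$-acyclic} if its reduced cohomology vanishes. For a compact Hausdorff pair $(W,A)$ there is an exact sequence
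\begin{equation}\label{Eq.exact}
\cH^{q-1}(A)\overset{\delta}{\longrightarrow}H^q_c(W\setminus A)\longrightarrow\cH^q(W).
\end{equation}
We refer to \cite[Chapter 6]{Spanier} for this, for continuity and tautness, and for the Vietoris--Begle theorem.

\section{Proof of Main Results}

Expansion is used through the following Poincar\'e inequality. If $(V,E)$ is a $(k,h)$-expander and $f\colon V\to\ell_1^J$ has mean $\bar f$, then
\begin{equation}\label{PI}
\sum_{v\in V}\|f(v)-\bar f\|\le\frac2h\sum_{\{u,v\}\in E}\|f(u)-f(v)\|.\tag{\textbf{P.I.}}
\end{equation}
For real valued $f$, integrating the expansion inequality over the level sets bounds the total deviation from a median by $h^{-1}\sum_E|f(u)-f(v)|$. The deviation from the mean is at most twice as large, and one then sums over coordinates. We write $B_J$ for the closed unit ball of $\ell_1^J$.

Our first lemma says that averaging over an expander almost preserves an arbitrary constraint $Q$, even if the constraint fails on a finite set. It is important that the estimate depends only on the cardinality of this set and not on its position.

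\begin{lemma}\label{Lemma.average}
Let $(V,E)$ be a $(k,h)$-expander. Let $\varphi\colon V\to\Gamma$ send adjacent vertices to points at distance at most $L$, and suppose that its fibers have at most $\beta|V|$ elements. Let $f\colon\Gamma\to B_J$, let $\emptyset\neq Q\subseteq B_J$, and let $\eta>0$. Suppose that $T\subseteq \Gamma$ is finite and that
\[
\dist(f(g),Q)\le\eta\quad\text{and}\quad\|f(g)-f(g')\|\le\eta
\]
whenever $g\notin T$ and $d(g,g')\le L$. Then
\[
\dist\Big(\frac1{|V|}\sum_{v\in V}f(\varphi(v)),\,Q\Big)\le\Big(1+\frac{2k}h\Big)(\eta+2\beta|T|).
\]
\end{lemma}

\begin{proof}
Put $\theta(v)=\eta$ if $\varphi(v)\notin T$, and $\theta(v)=2$ otherwise. The mean $\bar\theta$ of $\theta$ is at most $\eta+2\beta|T|$. Along each edge at $v$, the function $f\circ\varphi$ changes by at most $\theta(v)$. By \eqref{PI}, the average distance from $f\circ\varphi$ to its mean is therefore at most $2k\bar\theta/h$. The average distance from $f\circ\varphi$ to $Q$ is at most $\bar\theta$. The triangle inequality finishes the proof.
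\end{proof}

In \cite{BGLMPS}, the averaged map avoids the origin and so a degree vanishes. To reach arbitrary \v Cech classes, we replace the complement of the origin by a neighborhood of an arbitrary compact set.

\begin{proposition}\label{Prop.vanishing}
Let $W$ be a compact Hausdorff space, $A\subseteq W$ a nonempty closed set, $P$ a manifold, and $\iota\colon P\to W\setminus A$ a proper continuous map. Suppose that for every $J$, every continuous $F\colon W\to B_J$ and every $\eps>0$, there is a continuous $\Phi\colon P\to\ell_1^J$ such that
\begin{enumerate}
\item[(a)] $\dist(\Phi(y),F(A))<\eps$ for all $y\in P$, and
\item[(b)] $\|\Phi(y)-F(\iota(y))\|<\eps$ for all $y$ outside a compact subset of $P$.
\end{enumerate}
Then $\iota^*\circ\delta\colon\cH^{q-1}(A)\to H_c^q(P)$ is zero for every $q$.
\end{proposition}

\begin{proof}
Let $\alpha\in\cH^{q-1}(A)$. The space $A$ is the inverse limit of its images under finite tuples of continuous real functions on $W$. By continuity and tautness, there are a continuous $F\colon W\to\ell_1^J$, a number $\eps>0$, and a class $\xi\in\cH^{q-1}(U)$ with $\alpha=(F|_A)^*\xi$, where $U$ is the open $2\eps$-neighborhood of $F(A)$. After rescaling, $F$ takes values in $B_J$. Let $\Phi$ be given by the hypothesis.

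The class $\alpha$ extends, as $F^*\xi$, to the closed neighborhood
\[
A'=\{w\in W:\dist(F(w),F(A))\le\eps\}
\]
of $A$. Since $\iota$ is proper, there is a closed set $C\subseteq P$ with relatively compact complement such that $\iota(C)\subseteq A'$ and (b) holds on $C$. Apply naturality of the coboundary to the maps of pairs $(P,C)\to(W,A')\leftarrow(W,A)$. It shows that $\iota^*\delta\alpha$ is the image of $(F\circ\iota|_C)^*\xi$ under
\[
\cH^{q-1}(C)\longrightarrow\cH^q(P,C)\longrightarrow H^q_c(P).
\]
By (a) and (b), the straight line homotopy from $\Phi|_C$ to $F\circ\iota|_C$ stays in $U$. By (a), $\Phi$ maps all of $P$ into $U$. So $(F\circ\iota|_C)^*\xi$ is the restriction of $\Phi^*\xi\in\cH^{q-1}(P)$, and the first arrow sends it to zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm.equivariant}]
Let $B=X/\Gamma$, fix $x_0\in X$, and let $(\varphi_n)_n$ be as in \eqref{Eq.weak}. Suppose that $Z$ is an equivariant $R$-acyclic compactification of $X$ which is small at infinity. We first use acyclicity to construct $W$, $A$ and $\iota$ with $\iota^*\circ\delta\neq0$. We then use the expanders to verify the hypothesis of Proposition~\ref{Prop.vanishing}, which gives a contradiction.

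Let $N$ be the double of a smooth regular neighborhood of $B$ in some $\R^m$. This is a closed oriented $m$-manifold which retracts onto $B$. Pulling back $X\to B$ along the retraction gives a $\Gamma$-cover $Y\to N$ which contains $X$ as a closed invariant subset. With $\Gamma$ acting diagonally on products, put
\[
O=(Y\times X)/\Gamma .
\]
The diagonal is a compact oriented submanifold of codimension $m$ in the oriented manifold $(Y\times Y)/\Gamma$. Its Thom class has compact support, and it restricts on the closed subset $O$ to a class $\tau\in H_c^m(O)$. The map
\[
\iota_0\colon Y\to O,\qquad \iota_0(y)=[y,x_0],
\]
is a closed embedding, being a fiber of the bundle $O\to B$. It meets the diagonal only at $y=x_0$, and it does so transversally. Hence $\iota_0^*\tau$ is Poincar\'e dual to a point, and so it is nonzero in $H^m_c(Y)$.

Let $\Sigma Z$ be the unreduced suspension of $Z$, viewed as a quotient of $Z\times[-1,1]$. It is again $R$-acyclic. Put
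\[
W=(Y\times\Sigma Z)/\Gamma,\qquad A=W\setminus\big(O\times(-1,1)\big),\qquad P=Y\times(-1,1),
\]
and let $\iota=\iota_0\times\mathrm{Id}\colon P\to W\setminus A$. The compact space $W$ is a bundle over $N$ with fiber $\Sigma Z$. By the Vietoris--Begle theorem,
\[
\cH^{m+1}(W)\cong\cH^{m+1}(N)=0.
\]
By \eqref{Eq.exact}, $\delta$ maps $\cH^m(A)$ onto $H_c^{m+1}(W\setminus A)$. The latter group contains the cross product of $\tau$ with the generator of $H_c^1((-1,1))$, and the pullback of this class under $\iota$ is nonzero. So $\iota^*\circ\delta\ne0$, which completes the first step.

Now let $F\colon W\to B_J$ be continuous and let $\eps>0$. We regard $F$ as a $\Gamma$-invariant function $F(y,z,s)$ on $Y\times Z\times[-1,1]$ which does not depend on $z$ when $s=\pm1$. Fix a compact $D\subseteq Y$ with $\Gamma D=Y$. We claim that for all $r,\eta>0$ there is a finite set $T=T(r,\eta)\subseteq\Gamma$ such that
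\begin{equation}\label{Eq.uniform}
\dist(F(y,gx_0,s),F(A))\le\eta,\qquad\|F(y,gx_0,s)-F(y,g'x_0,s)\|\le\eta
\end{equation}
whenever $\gamma\in\Gamma$, $y\in\gamma D$, $s\in[-1,1]$, $g\notin\gamma T$, and $d(g,g')\le r$.

By invariance, it is enough to prove this for $\gamma=1$. The points of $D\times Z\times[-1,1]$ at which $\dist(F,F(A))\ge\eta$ form a compact set whose projection to $Z$ lies in $X$. This projection contains $gx_0$ for only finitely many $g$, which gives the first inequality. The functions $F(y,\cdot,s)$, for $(y,s)\in D\times[-1,1]$, form a compact subset of $C(Z,\ell_1^J)$. Smallness at infinity, applied to a finite $\eta/3$-net of this subset, gives the second inequality.

Choose $\eta>0$ with $2\eta(1+2k/h)<\eps$, and then $n$ with $2\beta_n|T(L,\eta)|\le\eta$. Define
\[
\Phi(y,s)=\frac1{|V_n|}\sum_{v\in V_n}F(y,\varphi_n(v)x_0,s).
\]
For $y\in\gamma D$, apply Lemma~\ref{Lemma.average} to $g\mapsto F(y,gx_0,s)$, with $Q=F(A)$ and exceptional set $\gamma T(L,\eta)$. This gives (a).

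For (b), let $r>0$ be an upper bound for the word lengths of the elements of $\varphi_n(V_n)$, and put $T'=T(r,\eps/2)$. If $y$ lies outside the compact set $(T')^{-1}D$, then \eqref{Eq.uniform} applies with $g=1$ and $g'=\varphi_n(v)$. Hence
\[
\|\Phi(y,s)-F(y,x_0,s)\|\le\eps/2\quad\text{for all } s.
\]
On $(T')^{-1}D\times[-1,1]$ the left hand side is continuous and vanishes for $s=\pm1$, so it is less than $\eps$ when $|s|$ is close to $1$. This gives (b). Proposition~\ref{Prop.vanishing} now yields $\iota^*\circ\delta=0$, a contradiction.
\end{proof}

We turn to Theorem~\ref{Thm.Weinberger}. In the proof above, the action on $Z$ allowed us to move the expanders continuously. We now build a substitute for this into the group. The next lemma provides expanders which are moved only a bounded distance by \emph{left} multiplication by two commuting elements.

\begin{lemma}\label{Lemma.group}
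There are a finite aspherical $2$-complex with fundamental group $\Gamma$, a word metric $d$ on $\Gamma$, a subgroup $\Lambda=\langle a,b\rangle\cong\Z^2$ of $\Gamma$, and $(4,h)$-expanders $(V_n,E_n)$ with $h>0$ and $|V_n|\to\infty$, for which the following holds. For each $n$ there are an injection $w\colon V_n\to\Gamma$ and permutations $\pi_a,\pi_b$ of $V_n$ such that
\begin{align}
d(w(u),w(v))&\le1&&\text{for all }\{u,v\}\in E_n,\label{Eq.edges}\\
d(w(v),c\,w(\pi_cv))&\le1&&\text{for all }v\in V_n\text{ and }c\in\{a,b\}.\label{Eq.parallel}
\end{align}
\end{lemma}

The proof uses graphical small cancellation. A \emph{labeling} of a graph assigns to each oriented edge a letter or the inverse of a letter, with opposite orientations receiving inverse labels. We write $\ell(\gamma)$ for the word read along a path $\gamma$. A labeling is \emph{reduced} if distinct oriented edges with the same initial vertex have distinct labels. A \emph{piece} is a path whose label is also read along a different path. For a reduced labeling, subpaths and reductions of pieces are pieces. A reduced labeling satisfies $C(j)$ if no homotopically nontrivial closed path is a concatenation of fewer than $j$ pieces. By the previous remark, it suffices to check this on simple closed paths. We need three known results.
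\begin{enumerate}
\item[(O)] Let $(\Theta_n)_n$ be a recursive sequence of finite connected graphs of bounded degree, with girths $g_n$. Suppose that $\sup_n\diam(\Theta_n)/g_n<\infty$ and $1<\lfloor g_n/6\rfloor<\lfloor g_{n+1}/6\rfloor$. Then $\bigsqcup_n\Theta_n$ has a recursive reduced labeling over a finite alphabet in which every reduced piece in $\Theta_n$ is shorter than $g_n/6$ (\cite[Theorem 2.7 and Remark 2.8]{Osajda}). For any such labeling, each $\Theta_n$ embeds, preserving labels, in the Cayley graph of the group whose relators are the labels of all closed paths (\cite{Ollivier}, \cite[Section 3]{Osajda}).
\item[(G)] If a connected labeled graph satisfies $C(6)$, then the presentation whose relators are the labels of a free basis of its fundamental group has an aspherical presentation complex (\cite[Theorem 2.18]{Gruber}). The graph and the alphabet may be infinite.
\item[(S)] A finitely generated group with a recursive aspherical presentation embeds in a group with a finite aspherical presentation (\cite[Theorem 1.1]{Sapir}).
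\end{enumerate}

\begin{proof}[Proof of Lemma~\ref{Lemma.group}]
\emph{The graphs.} Let $x_1,\dots,x_4$ freely generate a free subgroup of $\SL_2(\Z)$. For a large prime $p$, consider the graph on $\SL_2(\F_p)$ with an oriented edge of \emph{type $i$} from $v$ to $vx_i$, for each $v$ and each $i$. Its girth is at least a constant times $\log p$, because a nontrivial reduced word of length $r$ in the $x_i$ is a nonidentity integer matrix with entries of size $e^{O(r)}$ (this argument is due to Margulis \cite{Margulis}). The group $\langle x_3,x_4\rangle$ is not virtually solvable. By \cite[Theorem 1]{BG}, the edges of types $3$ and $4$ therefore form a $(4,h)$-expander for all large $p$, with $h>0$ independent of $p$. In particular the diameter is $O(\log p)$.

Along a suitable recursive sequence of primes, we thus obtain graphs $\Theta_n$ to which (O) applies. Let $V_n$ be the vertex set of $\Theta_n$, let $E_n$ be its set of edges of types $3$ and $4$, and put $\pi_av=vx_1$ and $\pi_bv=vx_2$.

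Take the labeling given by (O), and replace the label $\sigma$ of each edge from $v$ to $vx_i$ by a new letter $(\sigma,i)$. The new labeling is reduced and has no new pieces, and each letter now has a type. Next, for each $n$, add an edge from the identity vertex of $\Theta_n$ to that of $\Theta_{n+1}$, and label all these edges by one further letter $t$. We obtain a connected graph $\Theta$ with a reduced labeling over a finite alphabet $S$. Let $o$ be the identity vertex of $\Theta_1$.

The $t$-edges are bridges, so each simple closed path of $\Theta$ lies in some $\Theta_n$. A piece contained in such a path has no letter $t$. It is therefore a piece of $\bigsqcup_n\Theta_n$, and its length is less than $g_n/6$. Hence $\Theta$ satisfies $C(7)$.

\smallskip
\emph{The group.} Let $\Lambda$ be the free abelian group on $a,b$. Define $\chi\colon S\to\Lambda$ by sending letters of type $1$ to $a$, letters of type $2$ to $b$, and all other letters to $1$. Extend $\chi$ multiplicatively to words, and to paths through their labels. Fix a recursive spanning tree of $\Theta$, and let $\mathcal B$ be the corresponding free basis of $\pi_1(\Theta,o)$. Consider the finitely generated, recursively presented group
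\begin{equation}\label{Eq.presentation}
\Gamma_0=\big\langle\, S,a,b\ \big|\ ab=ba,\quad \ell(\gamma)=\chi(\gamma)\ \text{ for }\gamma\in\mathcal B\,\big\rangle ,
\end{equation}
where $\chi(\gamma)$ is written in the form $a^ib^j$. The map $\chi$ extends to a homomorphism $\Gamma_0\to\Lambda$ fixing $a$ and $b$, so $\Lambda$ is a subgroup of $\Gamma_0$.

The relation $\ell(\gamma)=\chi(\gamma)$ holds in $\Gamma_0$ for every closed path $\gamma$ at $o$. Therefore
\[
w(v)=\chi(\gamma_v)^{-1}\ell(\gamma_v)\in\Gamma_0
\]
does not depend on the choice of a path $\gamma_v$ from $o$ to $v$. If $e$ is an edge from $u$ to $v$, then taking $\gamma_v=\gamma_ue$ gives
\[
\chi(e)\,w(v)=w(u)\,\ell(e).
\]
For edges of types $3$ and $4$ this yields \eqref{Eq.edges}, and for edges of types $1$ and $2$ it yields \eqref{Eq.parallel}. Both hold in any finitely generated group containing $\Gamma_0$, provided its generating set contains $S$.

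Killing $a$, $b$ and $t$ maps $\Gamma_0$ to the group on $S\setminus\{t\}$ whose relators are the labels of the closed paths in $\bigsqcup_n\Theta_n$. This turns $w|_{V_n}$ into a label preserving map from $\Theta_n$ to the Cayley graph of that group. By (O), $w$ is injective on $V_n$. In view of (S), it only remains to show that \eqref{Eq.presentation} is aspherical.

\smallskip
\emph{Asphericity.} Let $K$ be the presentation complex of \eqref{Eq.presentation}, and let $\widehat K$ be its $\Lambda$-cover determined by $\chi$. The torus on $a,b$ lifts to a single plane, which contains all vertices of $\widehat K$. Collapsing this plane is a homotopy equivalence onto a presentation complex $K'$. The generators of $K'$ are the pairs $(s,z)\in S\times\Lambda$, where $(s,z)$ is the lift of $s$ from $z$ to $z\chi(s)$. Its relators are the lifts of the words $\ell(\gamma)$, one for each $\gamma\in\mathcal B$ and each starting point $z\in\Lambda$.

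We describe $K'$ graphically. Form the cover of $\Theta$ with vertices $(v,z)$, for $z\in\Lambda$, in which an edge from $u$ to $v$ with label $s\in S$ lifts to the edges from $(u,z)$ to $(v,z\chi(s))$. Give such a lift the label $(s,z)$. Let $\widehat\Theta$ be obtained from this cover by identifying all the vertices $(o,z)$ to one vertex $*$. The lifts of the spanning tree of $\Theta$ together form a spanning tree of $\widehat\Theta$. The corresponding free basis of $\pi_1(\widehat\Theta,*)$ consists of the lifts of the paths in $\mathcal B$, so its labels are exactly the relators of $K'$. By (G), it suffices to check that $\widehat\Theta$ satisfies $C(6)$.

The label of an oriented edge of $\widehat\Theta$ determines the $\Lambda$-coordinate of its initial vertex before the identification, as well as the label of its projection to $\Theta$. So the labeling is reduced, also at $*$. Moreover, an edge is determined by its label together with its projection. Thus distinct paths with the same label have distinct projections, and pieces project to pieces.

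Suppose that a simple closed path in $\widehat\Theta$ is a concatenation of at most five pieces. If it passes through $*$, rotate it so that it starts there. It is then a concatenation of at most six pieces, and none of its interior vertices is $*$. The projection to $\Theta$ is a covering away from $*$, so the path projects to a nonempty reduced closed path which is a concatenation of at most six pieces. This contradicts $C(7)$ for $\Theta$. Hence $K'$, $\widehat K$ and $K$ are aspherical.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm.Weinberger}]
Let $X$ be the universal cover of the complex given by Lemma~\ref{Lemma.group}, and fix a vertex $x_0\in X$. Identify $\Lambda$ with the integer lattice in $\R^2$. Since $X$ is contractible, there is a $\Lambda$-equivariant cellular map $\iota\colon\R^2\to X$ with $\iota(z)=zx_0$ for $z\in\Lambda$. This map is proper. We show that $\iota^*$ is nonzero on $H^2_c(X)$, and then that it vanishes on the image of $\delta$.

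The induced map $\R^2/\Lambda\to X/\Lambda$ is a homotopy equivalence. So it sends the fundamental cycle of the torus to a nonzero cellular $2$-cycle with coefficients in $R$. Choose a $2$-cell which has a coefficient $\lambda\neq0$ in this cycle, and choose a lift of it to $X$. As $X$ is $2$-dimensional, the indicator function of the lift is a compactly supported cocycle. Its pullback under $\iota$, summed over all unit squares of $\R^2$, equals $\lambda$. Hence
\begin{equation}\label{Eq.nonzero}
\iota^*\colon H^2_c(X)\to H^2_c(\R^2)\quad\text{is nonzero.}
\end{equation}

Let $Z$ be a compactification of $X$ which is small at infinity, and put $A=Z\setminus X$. Let $F\colon Z\to B_J$ be continuous and let $\eps>0$. Choose $\eta>0$ with $2\eta(3+8/h)<\eps$. There is a finite set $T\subseteq\Gamma$ such that
\[
\dist(F(gx_0),F(A))\le\eta\quad\text{and}\quad\|F(gx_0)-F(g'x_0)\|\le\eta
\]
whenever $g\notin T$ and $d(g,g')\le1$. Choose $n$ with $2|T|/|V_n|\le\eta$, and for $z\in\Lambda$ define
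\[
\Phi(z)=\frac1{|V_n|}\sum_{v\in V_n}F(z\,w(v)x_0).
\]
By \eqref{Eq.edges}, Lemma~\ref{Lemma.average} applies to $g\mapsto F(zgx_0)$, with $\varphi=w$ and exceptional set $z^{-1}T$. It gives
\begin{equation}\label{Eq.lattice}
\dist(\Phi(z),F(A))\le2\eta(1+8/h)\quad\text{for all } z\in\Lambda.
\end{equation}
Next let $c\in\{a,b\}$. We reindex the sum defining $\Phi(zc)$ by $\pi_c$ and use \eqref{Eq.parallel}. Since $z\,w(v)\in T$ for at most $|T|$ vertices $v$, we get
\begin{equation}\label{Eq.neighbors}
\begin{aligned}
\|\Phi(zc)-\Phi(z)\|&\le\frac1{|V_n|}\sum_{v\in V_n}\big\|F(zc\,w(\pi_cv)x_0)-F(z\,w(v)x_0)\big\|\\
&\le\eta+\frac{2|T|}{|V_n|}\le2\eta .
\end{aligned}
\end{equation}

Extend $\Phi$ to $\R^2$ by bilinear interpolation on each unit square. By \eqref{Eq.neighbors}, the values of $\Phi$ on a square are within $4\eta$ of its value at any corner. Together with \eqref{Eq.lattice}, this gives
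\[
\dist(\Phi(y),F(A))\le2\eta(3+8/h)<\eps\quad\text{for all } y\in\R^2,
\]
which is condition (a) of Proposition~\ref{Prop.vanishing}. Each $\Phi(y)$ is a convex combination of values of $F$ at points whose distance from $\iota(y)$ is bounded independently of $y$, since $n$ is fixed. As $\iota$ is proper and $Z$ is small at infinity, it follows that $\|\Phi(y)-F(\iota(y))\|\to0$ as $y\to\infty$. This gives (b).

By Proposition~\ref{Prop.vanishing}, $\iota^*\circ\delta=0$. So $\delta$ is not onto by \eqref{Eq.nonzero}, and $\cH^2(Z)\neq0$ by \eqref{Eq.exact}.
\end{proof}

\subsection{AI usage disclaimer}
The arguments and the text of this paper were produced by an AI system. They have not been formalized in a proof assistant.

\subsection{Disclaimer on originality of the work}\label{originality}
The idea of averaging a map over translates of an expander, and of using \eqref{PI} to keep the average near the target so as to obtain a null-homotopy, is taken from \cite{BGLMPS}. Expanders and degree were combined earlier in \cite{DrLip}, and the first step in the proof of Theorem~\ref{Thm.equivariant} is a cohomological form of the descent argument of \cite{CP,FW}. Passing from labeled expanders to finite aspherical complexes follows \cite{Gromov,Sapir,Osajda}. What is added here is Proposition~\ref{Prop.vanishing}, which handles arbitrary coefficients, and the twisted presentation \eqref{Eq.presentation}, which removes the need for equivariance.

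Related counterexamples are known in other settings. The uniformly contractible manifold of \cite{DFWflexible} does not have bounded geometry. The recent counterexample to the coarse Novikov conjecture in \cite{OAIcoarse} is a coarse disjoint union of finite graphs, and \cite{OAIgroup} concerns the reduced assembly map of a finitely generated group. We know of no earlier counterexample to the mod $p$ Higson conjecture or to Weinberger's conjecture among universal covers of finite aspherical complexes.

\begin{thebibliography}{BGLMPS26}

\bibitem[BG08]{BG} J. Bourgain and A. Gamburd, \emph{Uniform expansion bounds for Cayley graphs of $\SL_2(\F_p)$}, Ann. of Math. (2) \textbf{167} (2008), 625--642.

\bibitem[BGLMPS26]{BGLMPS} B. M. Braga, C. Gartland, G. Lancien, P. Motakis, E. Perneck\'a, and Th. Schlumprecht, \emph{Expanders prevent Property (H)}, arXiv:2609.22416 (2026).

\bibitem[CP95]{CP} G. Carlsson and E. K. Pedersen, \emph{Controlled algebra and the Novikov conjectures for $K$- and $L$-theory}, Topology \textbf{34} (1995), 731--758.

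\bibitem[Dra98]{DrICM} A. N. Dranishnikov, \emph{Dimension theory and large Riemannian manifolds}, Doc. Math., Extra Vol. ICM II (1998), 423--432.

\bibitem[Dra04]{DrLip} A. N. Dranishnikov, \emph{Lipschitz cohomology, Novikov conjecture, and expanders}, Proc. Steklov Inst. Math. \textbf{247} (2004).

\bibitem[DF97]{DF} A. N. Dranishnikov and S. Ferry, \emph{On the Higson--Roe corona}, Russian Math. Surveys \textbf{52} (1997), 1017--1028.

\bibitem[DFW03]{DFWflexible} A. N. Dranishnikov, S. Ferry, and S. Weinberger, \emph{Large Riemannian manifolds which are flexible}, Ann. of Math. (2) \textbf{157} (2003), 919--938.

\bibitem[DFW08]{DFWetale} A. N. Dranishnikov, S. Ferry, and S. Weinberger, \emph{An \'etale approach to the Novikov conjecture}, Comm. Pure Appl. Math. \textbf{61} (2008), 139--155.

\bibitem[FW95]{FW} S. Ferry and S. Weinberger, \emph{A coarse approach to the Novikov conjecture}, in: Novikov conjectures, index theorems and rigidity, Vol. 1, Cambridge Univ. Press, 1995, 147--163.

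\bibitem[Gro03]{Gromov} M. Gromov, \emph{Random walk in random groups}, Geom. Funct. Anal. \textbf{13} (2003), 73--146.

\bibitem[Gru15]{Gruber} D. Gruber, \emph{Groups with graphical $C(6)$ and $C(7)$ small cancellation presentations}, Trans. Amer. Math. Soc. \textbf{367} (2015), 2051--2078.

\bibitem[Kee94]{Keesling} J. Keesling, \emph{The one-dimensional \v Cech cohomology of the Higson compactification and its corona}, Topology Proc. \textbf{19} (1994), 129--148.

\bibitem[Mar82]{Margulis} G. A. Margulis, \emph{Explicit constructions of graphs without short cycles and low density codes}, Combinatorica \textbf{2} (1982), 71--78.

\bibitem[Oll06]{Ollivier} Y. Ollivier, \emph{On a small cancellation theorem of Gromov}, Bull. Belg. Math. Soc. Simon Stevin \textbf{13} (2006), 75--89.

\bibitem[Ope26a]{OAIcoarse} OpenAI, \emph{A counterexample to the coarse Novikov conjecture}, preprint (2026), \url{https://github.com/openai/math}.

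\bibitem[Ope26b]{OAIgroup} OpenAI, \emph{A torsion-free counterexample to reduced Baum--Connes injectivity}, preprint (2026), \url{https://github.com/openai/math}.

\bibitem[Osa20]{Osajda} D. Osajda, \emph{Small cancellation labellings of some infinite graphs and applications}, Acta Math. \textbf{225} (2020), 159--191.

\bibitem[Roe93]{Roe} J. Roe, \emph{Coarse cohomology and index theory on complete Riemannian manifolds}, Mem. Amer. Math. Soc. \textbf{104} (1993), no. 497.

\bibitem[Sap14]{Sapir} M. Sapir, \emph{A Higman embedding preserving asphericity}, J. Amer. Math. Soc. \textbf{27} (2014), 1--42.

\bibitem[Spa66]{Spanier} E. H. Spanier, \emph{Algebraic topology}, McGraw-Hill, 1966.

\end{thebibliography}

\end{document}
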